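# A short proof of the Cartwright–Woess theorem on the averaging operator of a network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright and Woess expressed the spectrum of the averaging operator $A$ of a network in terms of the spectrum of its transition operator $P$. We give a short, self-contained proof in the original generality. Two factorizations of one positive operator, followed by an ordinary Fourier series, show that $A$ is unitarily equivalent, up to zero summands, to $\bigoplus_{n\in\mathbb Z}\operatorname{sinc}(\arccos P+2\pi n)$. We also recover their theorem on the point spectrum.

## 1. Introduction

Let $X$ be a countable connected graph with at least one edge and with no loops or multiple edges. Let $X^0$ be its vertex set. Each edge has a conductance $c(xy)=c(yx)>0$, and we assume only that
$$m(x)=\sum_{y\sim x}c(xy)<\infty\qquad(x\in X^0).$$
The *transition operator*
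$$Pg(x)=\frac1{m(x)}\sum_{y\sim x}c(xy)g(y)$$
is a self-adjoint contraction on the complex Hilbert space $H=\ell^2(X^0,m)$.

Replacing each edge by a unit interval gives the metric graph $X^1$. Its points are written $(xy,t)=(yx,1-t)$, where $x\sim y$ and $0\le t\le1$. The space $L^2(X^1)$ has inner product
$$\langle F_1,F_2\rangle=\frac12\sum_x\sum_{y\sim x}c(xy)\int_0^1F_1(xy,t)\overline{F_2(xy,t)}\,dt,$$
and the *averaging operator* acts on it by
$$AF(xy,t)=\frac1{m(x)}\sum_{u\sim x}c(xu)\int_0^{1-t}F(xu,s)\,ds+\frac1{m(y)}\sum_{v\sim y}c(yv)\int_0^{t}F(yv,s)\,ds .$$

Write $\operatorname{sinc}\omega=(\sin\omega)/\omega$, with $\operatorname{sinc}0=1$. The main theorem of Cartwright and Woess is the following.

**Theorem 1** ([1, Theorem 1.3])**.**
$$\operatorname{spec}A=\{0\}\cup\{\operatorname{sinc}\omega:\ \omega\in\mathbb R,\ \cos\omega\in\operatorname{spec}P\}.$$

The value $\omega=0$ accounts for the term $\{1:1\in\operatorname{spec}P\}$, which is listed separately in [1].

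### Previous proofs

I know of two proofs.

Cartwright and Woess [1] put a different inner product on $L^2[0,1]$ for each $\lambda\in(-1,1)$. They diagonalize an integral operator $J_\lambda$ in each of these spaces, which requires a completeness proof for a system of sines. They then express functions of $A$ as integrals of functions of $J_\lambda$ against the spectral measure of $P$, and prove the two inclusions by separate arguments. The inner products degenerate at $\lambda=\pm1$. These values are treated separately, using a Perron–Frobenius type result proved through recurrence.

Lenz and Pankrashkin [3] prove that $A=\operatorname{sinc}\sqrt L$, where $L$ is the Kirchhoff Laplacian on $X^1$. They combine this with a refinement of Cattaneo's relation [2] between $L$ and $P$. Their proof uses boundary triples, a generalized eigenfunction expansion, and a d'Alembert formula for the wave equation. It gives finer spectral information than [1], but needs the extra hypothesis
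$$\sum_{y\sim x}\sqrt{c(xy)}<\infty\qquad(x\in X^0).\tag{$*$}$$

### What is new

The contribution of this note is a direct proof of the following statement, from which Theorem 1 can be read off.

**Proposition 2.** *Put $\Theta_n=\arccos P+2\pi nI$. There are orthogonal decompositions*
$$A=A_0\oplus0,\qquad \bigoplus_{n\in\mathbb Z}\operatorname{sinc}\Theta_n=D_0\oplus0$$
*in which $A_0$ and $D_0$ are unitarily equivalent. Either zero summand may be absent.*

Under $(*)$, this can also be deduced from [3]. Here $(*)$ is not needed.

Section 2 contains the whole proof of Proposition 2 and Theorem 1. Its only tools are Fourier series and the continuous functional calculus of the bounded operator $P$. It uses no spectral measures, unbounded operators or recurrence, and the values $\pm1$ need no separate treatment. Section 3, which is not needed for Theorem 1, proves the companion theorem of [1] on eigenvalues.

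Some ingredients come from [1]. The map $G$ below extends the interpolation $F_{g,u}$ used there, the formula for $G^*G$ is the operator form of [1, (2.2)], and the frequencies $\arccos\lambda+2\pi n$ appear there. Passing from $P$ to $e^{i\arccos P}$ is familiar from quantum walks [5]. The new step is to replace $G$ by the operator $Q$ of Step 2, which turns the eigenfunctions into plain exponentials.

## 2. Proof of the main theorem

Let $K=L^2([0,1];H)$. We write its elements as $h(t)$ or $h(x,t)$, so that
$$\|h\|^2=\sum_xm(x)\int_0^1|h(x,t)|^2\,dt.$$
Define bounded self-adjoint operators on $K$ by
$$Sh(t)=h(1-t),\qquad Vh(t)=\int_0^{1-t}h(s)\,ds .$$
Note that $S^2=I$. Bounded operators on $H$ act on $K$ pointwise in $t$, and they commute with $S$ and $V$.

### Step 1. Factor $A$

Define $G:K\to L^2(X^1)$ by
$$Gh(xy,t)=h(x,t)+h(y,1-t).$$
This respects the identification $(xy,t)=(yx,1-t)$, and $\|Gh\|^2\le2\|h\|^2$. The two terms of $Gh$ contribute equally to $\langle Gh,F\rangle$, by the substitution $(x,y,t)\mapsto(y,x,1-t)$. Hence
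$$G^*F(x,t)=\frac1{m(x)}\sum_{y\sim x}c(xy)F(xy,t).$$
Comparing with the definitions of $A$ and $P$, we obtain
$$A=GVG^*,\qquad G^*G=I+PS.\tag{1}$$

### Step 2. Factor $I+PS$ in a second way

Let $\Theta=\arccos P$, a self-adjoint operator with spectrum in $[0,\pi]$. On $K$, put
$$Q=\frac{I+e^{i\Theta}S}{\sqrt2},\qquad D=QVQ^*.$$
Then
$$Q^*Q=I+\tfrac12\bigl(e^{i\Theta}+e^{-i\Theta}\bigr)S=I+PS=G^*G.$$
Thus $\|Qh\|=\|Gh\|$ for all $h$. The map $Qh\mapsto Gh$ is therefore well defined and extends to a unitary $U:\overline{\operatorname{ran}Q}\to\overline{\operatorname{ran}G}$. These two subspaces are invariant under $D$ and $A$ respectively, and
$$AU(Qh)=GVG^*Gh=UQVQ^*Qh=UD(Qh).$$
On their orthogonal complements, $\ker Q^*$ and $\ker G^*$, the operators $D$ and $A$ respectively vanish. So $A$ and $D$ are unitarily equivalent up to zero summands.

### Step 3. Diagonalize $D$

The map
$$W:\bigoplus_{n\in\mathbb Z}H\to K,\qquad (g_n)\longmapsto \sum_ne^{it\Theta_n}g_n=e^{it\Theta}\sum_ne^{2\pi int}g_n,$$
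is unitary: it is the Fourier series map followed by multiplication by the unitary operators $e^{it\Theta}$.

Consider one term $h(t)=e^{it\Theta_n}g$. Since $e^{i\Theta}=e^{i\Theta_n}$,
$$Q^*h(t)=\frac{e^{it\Theta_n}+e^{-i\Theta_n}e^{i(1-t)\Theta_n}}{\sqrt2}\,g=\sqrt2\cos(t\Theta_n)g .$$
Applying $QV$ gives
$$Dh(t)=\int_0^{1-t}\cos(s\Theta_n)g\,ds+e^{i\Theta_n}\int_0^t\cos(s\Theta_n)g\,ds=e^{it\Theta_n}\operatorname{sinc}(\Theta_n)g .$$
The last equality is the functional calculus applied to the scalar identity
$$\frac{\sin((1-t)\omega)+e^{i\omega}\sin(t\omega)}{\omega}=e^{it\omega}\,\frac{\sin\omega}{\omega}.$$
This identity follows by expanding $\sin(\omega-t\omega)$, and it extends to $\omega=0$ by continuity. Therefore $W^*DW=\bigoplus_n\operatorname{sinc}\Theta_n$, and Proposition 2 is proved. ∎

### Step 4. Read off the spectrum

For $n\ne0$ we have $\|\operatorname{sinc}\Theta_n\|\le1/(\pi|n|)$. Since these norms tend to zero, a number $\mu\neq0$ lies in the spectrum of the direct sum exactly when it lies in the spectrum of some summand. By Proposition 2 and the spectral mapping theorem, for $\mu\ne0$,
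$$\mu\in\operatorname{spec}A\iff\mu=\operatorname{sinc}(\arccos\lambda+2\pi n)\ \text{ for some }\lambda\in\operatorname{spec}P,\ n\in\mathbb Z.$$
The real solutions of $\cos\omega=\lambda$ are $\pm(\arccos\lambda+2\pi n)$, and sinc is even. This proves Theorem 1 away from $0$.

To see that $0\in\operatorname{spec}A$, let $F_k$ equal $\cos(2\pi kt)$ on one fixed edge and zero elsewhere, for $k\ge1$. Then $\|F_k\|$ is a positive constant, and $G^*F_k(t)=\cos(2\pi kt)g$ for some $g\in H$ independent of $k$. Hence $\|VG^*F_k\|\le\|g\|/(2\pi k)$, and $AF_k\to0$ by (1). So $A$ has no bounded inverse, and Theorem 1 is proved. ∎

## 3. The point spectrum

A network is *transient* if $\sum_{n\ge0}\langle P^n\delta_o,\delta_o\rangle<\infty$ for some (equivalently, every) vertex $o$. Otherwise it is *recurrent*. A single vertex with no edges counts as recurrent.

**Theorem 3** ([1, Theorem 1.5])**.**

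(a) *A number $\mu\ne0$ is an eigenvalue of $A$ if and only if $\mu=\operatorname{sinc}\omega$ for some $\omega\in\mathbb R$ such that $\cos\omega$ is an eigenvalue of $P$.*

(b) *We have $\ker A=\{0\}$ if and only if $\sum_xm(x)=\infty$, the graph $X$ is a tree, and the removal of any edge leaves at least one recurrent component.*

**Proof of (a).** Write $\operatorname{sinc}\Theta_n=\varphi_n(P)$, where $\varphi_n(\lambda)=\operatorname{sinc}(\arccos\lambda+2\pi n)$. Since sinc is entire and nonconstant, $\varphi_n$ takes each value only finitely often on $[-1,1]$. Proposition 2 and the spectral theorem give, for $\mu\ne0$,
$$\ker(A-\mu)\cong\bigoplus_{n\in\mathbb Z}\ker(\varphi_n(P)-\mu)=\bigoplus_{n\in\mathbb Z}\ \bigoplus_{\lambda:\,\varphi_n(\lambda)=\mu}\ker(P-\lambda).$$
This proves (a), and also gives the multiplicities. ∎

For (b) we use flows, as in [1]. Let $f$ be a function on ordered pairs of neighbours with finite *energy* $\|f\|^2=\frac12\sum_x\sum_{y\sim x}c(xy)|f(xy)|^2$. Put
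$$\operatorname{div}f(x)=\sum_{y\sim x}c(xy)f(xy).$$
The sum converges absolutely by the Cauchy–Schwarz inequality. Call $f$ a *flow* if also $f(yx)=-f(xy)$. The flows form a Hilbert space. We need the criterion of T. Lyons [4], and include a proof for completeness.

**Lemma 4.** *Let $o$ be a vertex of a network. The network is transient if and only if some flow $a$ has $\operatorname{div}a=\delta_o$.*

*Proof.* For a single vertex both conditions fail. Otherwise, define a bounded map from $H$ to the flows by $\nabla g(xy)=g(x)-g(y)$. Then $\nabla^*a=(\operatorname{div}a)/m$ and $\nabla^*\nabla=I-P$. By polar decomposition, $\operatorname{ran}\nabla^*=\operatorname{ran}(I-P)^{1/2}$.

Let $\nu$ be the spectral measure of $P$ at $\delta_o$. The required flow exists exactly when $\delta_o$ lies in this range, that is, when $\int(1-\lambda)^{-1}d\nu(\lambda)<\infty$. Here the integrand is $+\infty$ at $\lambda=1$. Finally,
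$$\sum_{n\ge0}\langle P^n\delta_o,\delta_o\rangle=\lim_{r\uparrow1}\int\frac{d\nu(\lambda)}{1-r\lambda}=\int\frac{d\nu(\lambda)}{1-\lambda}.$$
The first equality holds because the terms of the series are nonnegative. The second uses monotone convergence on $[0,1]$ and bounded convergence on $[-1,0)$. ∎

**Proof of (b).** If $\sum_xm(x)<\infty$, the function equal to $\cos(2\pi t)$ on every edge is a nonzero element of $\ker A$. So assume that $\sum_xm(x)=\infty$.

If $Gh=0$, then $\int_0^1|h(x,t)|^2dt$ takes equal values at neighbouring vertices. It is therefore constant, and $\|h\|<\infty$ forces $h=0$. Thus $G$ is injective. So is $V$, by differentiation. By (1),
$$\ker A=\ker G^*=\{F:\ \operatorname{div}F(\cdot,t)=0\text{ for almost every }t\}.\tag{2}$$

In particular, any nonzero divergence-free flow $a$ gives a nonzero element $F(xy,t)=(1-2t)a(xy)$ of $\ker A$. Such a flow exists in each of the following cases.

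* **$X$ contains a cycle.** Put $a(xy)=-a(yx)=1/c(xy)$ along the oriented cycle, and $a=0$ elsewhere.
* **$X$ is a tree, and removing some edge $xy$ leaves two transient components.** By Lemma 4, the component of $x$ carries a flow with divergence $-\delta_x$, and the component of $y$ carries one with divergence $\delta_y$. Join them by setting $a(xy)=-a(yx)=1/c(xy)$.

Conversely, suppose that $X$ is a tree and $0\ne F\in\ker A$. By (2), we can choose $t$ so that $f=F(\cdot,t)$ is nonzero and has finite energy, and both $F(\cdot,t)$ and $F(\cdot,1-t)$ are divergence-free. Note that $F(xy,1-t)=f(yx)$. Choose signs $\varepsilon(x)=\pm1$ that are opposite at neighbouring vertices. Then
$$f(xy)-f(yx)\qquad\text{and}\qquad\varepsilon(x)\bigl(f(xy)+f(yx)\bigr)$$
are divergence-free flows, and they are not both zero.

Scale a nonzero one, $a$, so that $c(xy)a(xy)=1$ on some edge $xy$, and remove that edge. The restrictions of $a$ to the two components have divergences $-\delta_x$ and $\delta_y$. By Lemma 4, both components are transient. ∎
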